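\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Chord diagrams and the Lee--Yang edge of the SYK model]
{Chord diagram expansions \\ and the Lee--Yang edge of the SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the zeros of the Sachdev--Ye--Kitaev partition function which are closest to the origin, for every fixed even interaction order $k$. We show that the cumulants of the mean spectral measure alternate in sign at every system size, so that a nearest zero of the annealed partition function is purely imaginary. We bound these cumulants by the coefficients of the solution of the Schwinger--Dyson equation and deduce that the nearest zero converges to $\pm i\zeta_k$, where $\zeta_k$ is the radius of convergence of that solution. For $k\ge 4$ we prove that $\zeta_k$ is also the limiting zero-free radius of the quenched partition function. For arbitrary Gaussian Pauli Hamiltonians we obtain a zero-free disc with an optimal constant.
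\end{abstract}
\maketitle

\section{Introduction}
Since the work of Lee and Yang \cite{LY} and of Fisher \cite{Fisher}, phase transitions have been studied through the complex zeros of partition functions. The zeros closest to the origin are of particular interest because they determine the radius of convergence of the high temperature expansion.

The Sachdev--Ye--Kitaev (SYK) model \cite{SY,Kitaev,MS} is a basic example of a strongly interacting disordered quantum system. Let $2\le k\le n$ be even integers and let $\gamma_1,\dots,\gamma_n$ be self-adjoint matrices of size $2^{n/2}$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For $S=\{j_1<\dots<j_k\}$ put $\Gamma_S=i^{k(k-1)/2}\gamma_{j_1}\cdots\gamma_{j_k}$. The Hamiltonian is
\begin{equation}\label{eq:SYK}
H=\sigma_0\sum_{|S|=k}g_S\Gamma_S,\qquad \sigma_0^2=\frac{(k-1)!}{2k\,n^{k-1}},
\end{equation}
with independent standard Gaussians $g_S$. Writing $\tr$ for the normalized trace, the quenched and annealed partition functions are
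\[
Z_n(z;g)=\tr e^{zH},\qquad Z_n(z)=\E\, Z_n(z;g).
\]

The known results on their zeros involve the constant
\[
\zeta_*=\max_{s>0}\frac{2s}{\cosh s}=1.3254\ldots
\]
From a saddle point calculation at large $k$, Zlokapa and Kiani \cite{ZK} predicted a zero-free strip of half-width $\zeta_*$ around the real axis. For fixed $k$, Zlokapa \cite{Zlokapa} proved by a cluster expansion that some disc of radius independent of $n$ is zero-free with high probability. In the double scaled limit $k^2/n\to\alpha>0$ the function $Z_n$ converges to the Laplace transform of a $q$-Gaussian measure. Basu and Midha \cite{BM} recently proved Okuyama's conjecture \cite{Okuyama} that this transform has only imaginary zeros, and they established the predicted strip for $k\gg\sqrt{n/\log n}$. They asked for an investigation of the zeros from $k\sim\sqrt n$ down to $k=4$, and for other disordered models to which such results apply. Their argument rests on a comparison with the $q$-oscillator, which is not available for fixed $k$.

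In this paper we determine the zero-free radius exactly for every fixed $k$. Put $\wh f(\omega)=\int_0^1f(x)\sin(\omega x)\,dx$. At $z=i\sqrt U$ the Schwinger--Dyson equation of the model reads
\begin{equation}\label{eq:SD}
\wh G(\omega)=\frac{2}{\omega-\frac Uk\,\wh{G^{k-1}}(\omega)},\qquad \omega=\pi,3\pi,5\pi,\dots,
\end{equation}
for a function with $G(x)=G(1-x)$. It has a unique solution which is a formal power series in $U$. Let $\zeta_k^2$ be the radius of convergence of $\int_0^1G^k\,dx$.

\medskip
\noindent{\bf Theorem.} (Theorems \ref{thm:summary}, \ref{thm:annealed}, \ref{thm:quenched}) {\em Let $k\ge2$ be even. Then
\[
\zeta_*\le\zeta_k\le\zeta_*\sqrt{k/(k-1)}.
\]
For every even $n\ge k$ the function $Z_n(z)$ has no zero with $|z|<\zeta_k$. For large $n$ it has a zero $ir_n$ of minimal modulus on the positive imaginary axis, and $r_n\to\zeta_k$ as $n\to\infty$.

If $k\ge4$ and $0<\delta<\zeta_k$, then with probability tending to one $Z_n(z;g)$ has no zero with $|z|\le\zeta_k-\delta$ and has a zero within distance $\delta$ of $i\zeta_k$.}
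\medskip

We also show that every Gaussian combination of Pauli operators has an annealed zero-free disc of radius $\zeta_*/\sqrt\kappa$, where $\kappa$ measures the amount of anticommutation, and that the constant $\zeta_*$ is optimal (Theorem \ref{thm:general}). Our results concern the nearest zeros. We do not obtain the full strip for fixed $k$, and we do not decide whether all limit points of zeros are imaginary.

The proofs start from the Wick expansion, which presents $Z_n$ as the partition function of a gas of chords with pair weights $\pm1$; compare \cite{ES,BNS,Zlokapa}. Although these weights are signed, the Ursell functions of the gas have a definite sign. This allows us to split each chord into its $k$ fermion lines without losing anything in the limit $n\to\infty$.

Section \ref{sec:background} collects the background on chord diagrams and states the properties of the solution of \eqref{eq:SD} that we need. These are proved in Section \ref{sec:positivity}, together with the splitting inequality. Section \ref{sec:zeros} derives the results on zeros.

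\section{Chord diagrams}\label{sec:background}
Here we recall the Wick and Mayer expansions and introduce the power series which govern them. For two power series in $U$ we write $f\preceq g$ if the inequality holds coefficientwise. If the coefficients are functions, it is understood pointwise.

\subsection{The gas of chords}
A \emph{chord} is a pair $c=(s,t)$ with $0\le s<t<1$, and its length is $t-s$. We give the set of chords the measure $dc=ds\,dt$. Two chords \emph{cross} if their endpoints alternate on the circle $\R/\Z$. Call a function $f$ on $[0,1]$ \emph{symmetric} if $f(x)=f(1-x)$. Evaluating $f$ at the length identifies symmetric functions with rotation invariant functions of a chord. If $c$ has length $x$, then
\begin{gather*}
\int f\,dc'=\frac12\int_0^1f(y)\,dy,\\
\int_{c'\text{ crosses }c}f\,dc'=Kf(x):=\int_0^1\min(x,y,1-x,1-y)f(y)\,dy.
\end{gather*}
The function $Kf$ is symmetric, vanishes at $0$ and satisfies $(Kf)''=-2f$. Hence $\wh{Kf}(\omega)=2\wh f(\omega)/\omega^2$. Throughout, $\omega$ runs over the odd positive multiples of $\pi$, so that $\int_0^1f_1f_2=2\sum_\omega\wh f_1(\omega)\wh f_2(\omega)$ for symmetric $f_1,f_2$.

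Fix a finite set $A$ of labels, numbers $\sigma_a>0$ and a symmetric matrix $(q_{ab})_{a,b\in A}$ with entries in $[-1,1]$. Let $\cC$ be the set of chords with a label $a\in A$, with the measure $d\mu=\sigma_a^2\,dc$. For $c,c'\in\cC$ with labels $a,b$ put $W(c,c')=q_{ab}$ if they cross, and $W(c,c')=1$ otherwise. For a bounded function $\nu$ on $\cC$ define
\[
\Xi(\nu)=\sum_{m\ge0}\frac1{m!}\int_{\cC^m}\prod_{i<j}W(c_i,c_j)\prod_i\nu(c_i)\,d\mu^m .
\]
The entire function $Z(z)=\Xi(z^2)$ satisfies
\begin{equation}\label{eq:growth}
|Z(z)|\le e^{\sigma^2|z|^2/2},\qquad\text{where }\sigma^2=\sum_a\sigma_a^2.
\end{equation}

A \emph{Gaussian Pauli Hamiltonian} is a matrix $H=\sum_a\sigma_ag_a\Gamma_a$, where the $g_a$ are independent standard Gaussians and the $\Gamma_a$ are self-adjoint unitaries with $\Gamma_a\Gamma_b=q_{ab}\Gamma_b\Gamma_a$, $q_{ab}=\pm1$. We write $\partial_a=\partial/\partial g_a$.

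\begin{lem}\label{lem:Wick}
For a Gaussian Pauli Hamiltonian we have $\E\tr e^{zH}=\Xi(z^2)$. More generally,
\[
\E\,\partial_{a_1}\cdots\partial_{a_m}\tr e^{zH}
=z^m\sigma_{a_1}\cdots\sigma_{a_m}\int_{[0,1]^m}\pm\tr(\Gamma_{a_1}\cdots\Gamma_{a_m})\,\Xi(z^2w_t)\,dt,
\]
where the sign depends on the order of $t_1,\dots,t_m$, and $w_t(c)=\prod_{i:\,s<t_i<s'}q_{aa_i}$ for the chord $c=(s,s')$ with label $a$.
\end{lem}
\begin{proof}
Write $e^{zH}$ as a series of time ordered integrals over $[0,1]$. Each derivative inserts a factor $z\sigma_{a_i}\Gamma_{a_i}$ at a time $t_i$. By Wick's theorem the expectation pairs the remaining factors into labeled chords. Remove the chords one at a time by moving one of the two equal factors $\Gamma_a$ next to the other. This produces $q_{ab}$ for each crossing and $q_{aa_i}$ for each insertion between the endpoints.
\end{proof}

\begin{eg}
For the Hamiltonian \eqref{eq:SYK} the labels are the $k$-subsets of $\{1,\dots,n\}$, and $q_{SS'}=(-1)^{|S\cap S'|}$ and $\sigma^2=\binom nk\sigma_0^2\le n/(2k^2)$.
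\end{eg}
\begin{eg}
For general $(q_{ab})$, the function $Z$ is the Laplace transform of a sum of mixed $q$-Gaussian variables \cite{BS}. A single label gives the function studied in \cite{Okuyama,BM}. The case of a single label with $\sigma_a=1$ and $q_{aa}=-1$ will be called the \emph{one-site gas}.
\end{eg}

\subsection{Ursell functions}
Let $X$ be a nonempty finite set with symmetric weights $W(b,b')\in[-1,1]$ for $b\ne b'$. We normalize the Ursell function of $X$ as
\[
T(X)=(-1)^{|X|-1}\sum_{\Lambda}\prod_{\{b,b'\}\in\Lambda}\big(W(b,b')-1\big),
\]
where $\Lambda$ runs over the connected graphs with vertex set $X$. An \emph{activity} is a power series $\nu$ in $U$ without constant term whose coefficients are bounded functions on $\cC$. Expanding $\prod(1+(W-1))$ and applying the exponential formula gives Mayer's identity of formal power series
\begin{equation}\label{eq:Mayer}
-\log\Xi(-\nu)=\sum_{m\ge1}\frac1{m!}\int T(c_1,\dots,c_m)\prod_i\nu(c_i)\,d\mu^m,
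\end{equation}
see for instance \cite{SS}. We write $\Phi(U)=-\log Z(i\sqrt U)$ for this series when $\nu=U$. Since $Z$ is entire, it has no zeros on any disc $|z|^2\le U$ on which $\Phi$ converges absolutely. The radius of convergence of $\Phi$ is the squared modulus of a nearest zero.

Let $p$ be an additional object with weights $W(p,c)\in[-1,1]$ for $c\in\cC$. We set
\begin{align}
\Psi[\nu](p)&=\sum_{m\ge1}\frac1{m!}\int\Big(1-\prod_iW(p,c_i)\Big)T(c_1,\dots,c_m)\prod_i\nu(c_i)\,d\mu^m,\label{eq:Psi}\\
R[\nu](p)&=\sum_{m\ge0}\frac1{m!}\int T(p,c_1,\dots,c_m)\prod_i\nu(c_i)\,d\mu^m.\nonumber
\end{align}
Note that $\Phi'(U)=\int R[U](c)\,d\mu(c)$. A subscript $1$ on $\Xi$, $T$, $\Psi$ or $R$ refers to the one-site gas.

\subsection{The Schwinger--Dyson series}
We first recall the Liouville--Bratu equation, which describes the SYK model at large $k$ \cite{MS}. Let $B(x;U)$ be the unique formal solution of $B=UK(e^B)$. Its coefficients are nonnegative.

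\begin{lem}\label{lem:Bratu}
The series $B(x;U)$ converges uniformly in $x$ at $U=\zeta_*^2$, and the radius of convergence of $B(\frac12;U)$ equals $\zeta_*^2$.
\end{lem}
\begin{proof}
The function $b_s(x)=2\log\big(\cosh s/\cosh(s(1-2x))\big)$ is a nonnegative solution of $b=UK(e^b)$ for $U=4s^2/\cosh^2s$. This value of $U$ increases on an interval $[0,s_*]$ to its maximum $\zeta_*^2$. The iterates of $b\mapsto UK(e^b)$ starting from $0$ are bounded by $b_s$, and as power series they increase to $B$. Hence $B\le b_s$, and the convergence is uniform because all coefficients are maximal at $x=\frac12$, being symmetric and concave. For $s<s_*$ the function $b_s$ is analytic in $U$, so it equals $B$. Finally, $\partial_Ub_s(\frac12)\to\infty$ as $s\to s_*$.
\end{proof}

\begin{defi}
For even $k\ge2$, let $G(x;U)=1+O(U)$ be the formal solution of \eqref{eq:SD} with symmetric coefficients. Define
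\[
\cE(U)=U\int_0^1G^k\,dx,\qquad\varphi_k(U)=\frac1{4k^2}\int_0^U\cE(u)\frac{du}u,
\]
and let $\zeta_k^2$ be the common radius of convergence of $\cE$ and $\varphi_k$.
\end{defi}
The solution is unique because \eqref{eq:SD} determines each coefficient from the previous ones. The next theorem lists the properties of $G$ which are established in Section \ref{sec:positivity}.

\begin{thm}\label{thm:summary}
The series $G$ has the following properties.
\begin{enumerate}[(a)]
\item Positivity: $\log G\succeq0$, and the series $\log G$ converges uniformly in $x$ for $|U|<\zeta_k^2$.
\item Radius of convergence: $\zeta_*^2\le\zeta_k^2\le\zeta_*^2\,k/(k-1)$.
\item Energy bound: if $k\ge4$, then $\cE(U)<18$ for $0\le U<\zeta_k^2$.
\end{enumerate}
\end{thm}

\begin{eg}
For $k=2$ equation \eqref{eq:SD} gives $\wh G(\omega)=4/(\omega+\sqrt{\omega^2-4U})$, so $\zeta_2=\pi/2$. For $k=4$ the theorem gives $1.32<\zeta_4<1.54$.
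\end{eg}

\section{Positivity, hypertrees and the Schwinger--Dyson equation}\label{sec:positivity}
\subsection{Positivity and splitting}
We repeatedly use the inequality
\begin{equation}\label{eq:subadd}
0\le1-\prod_ix_i\le\sum_i(1-x_i)\qquad\text{for }x_i\in[-1,1],
\end{equation}
which follows by induction from $(1-x)(1-y)\ge0$.

\begin{lem}\label{lem:root}
For $r\in X$ we have
\begin{equation}\label{eq:root}
T(X)=\sum_{\mathcal P}\prod_{Y\in\mathcal P}\Big(1-\prod_{b\in Y}W(r,b)\Big)T(Y),
\end{equation}
where $\mathcal P$ runs over the set partitions of $X\setminus\{r\}$. In particular $T(X)\ge0$.
\end{lem}
\begin{proof}
Sort the connected graphs by the components $Y$ which remain after deleting $r$. The nonempty sets of edges from $r$ to $Y$ have total weight $\prod_{b\in Y}W(r,b)-1$. This proves \eqref{eq:root}, and positivity follows by induction.
\end{proof}

\begin{rema}
Lemma \ref{lem:root} is not new. For weights in $[0,1]$ the sign property is due to Groeneveld \cite{Groeneveld}; see \cite{SS} for extensions. The recursion \eqref{eq:root} is known for the Tutte polynomial \cite{GS}, and Tutte polynomials of crossing graphs appear in the cumulants of the $q$-Gaussian measure in \cite{JV}. The inequality in the next lemma is a form of the tree bound of Penrose \cite{Penrose}.
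\end{rema}

\begin{lem}\label{lem:ratio}
We have $R[\nu](p)=e^{\Psi[\nu](p)}=\Xi(-\nu W(p,\cdot))/\Xi(-\nu)$. If $\nu\succeq0$, then
\[
0\preceq\Psi[\nu](p)\preceq\int\big(1-W(p,c)\big)\nu(c)R[\nu](c)\,d\mu(c).
\]
\end{lem}
\begin{proof}
The first equality follows from \eqref{eq:root} and the exponential formula, and the second from \eqref{eq:Mayer}. For the inequalities, insert \eqref{eq:subadd} into \eqref{eq:Psi} and use $T\ge0$.
\end{proof}

Now suppose that each element of $X$, called an \emph{object}, is a nonempty set of \emph{ports}, these sets being disjoint. Suppose that symmetric weights in $[-1,1]$ are given between ports of different objects, and that the weight between two objects is the product of the weights between their ports. A \emph{hypertree} on $X$ is a partition $h$ of the set of all ports into \emph{blocks} with the following property. The bipartite graph with a vertex for each object, a vertex for each block, and an edge for each port joining its object to its block, is a tree. In particular, the ports in one block belong to different objects.

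\begin{prop}\label{prop:split}
We have $T(X)\le\sum_h\prod_{Y\in h}T(Y)$, where $h$ runs over the hypertrees on $X$.
\end{prop}
\begin{proof}
We use induction on the number of ports minus the number of objects. If every object has one port, then the only hypertree has a single block and equality holds. Otherwise divide some object $r$ into nonempty parts $r',r''$, so that $W(r,\cdot)=W(r',\cdot)W(r'',\cdot)$. By \eqref{eq:subadd},
\[
1-\prod_{b\in Y}W(r,b)\le\Big(1-\prod_{b\in Y}W(r',b)\Big)+\Big(1-\prod_{b\in Y}W(r'',b)\Big).
\]
All factors in \eqref{eq:root} are nonnegative, so we may substitute this inequality and expand. We obtain
\[
T(X)\le\sum_{X\setminus\{r\}=X'\sqcup X''}T(X'\cup\{r'\})\,T(X''\cup\{r''\}).
\]
Apply the induction hypothesis to both factors. Identifying $r'$ with $r''$ turns a pair of hypertrees into a hypertree on $X$. Distinct terms give distinct hypertrees, because $X'$ consists of the objects in the branches attached to the ports of $r'$.
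\end{proof}

\subsection{The generating series of hypertrees}
Attach to each of $m$ unlabeled chords $c_1,\dots,c_m$ a set of $k$ numbered ports, each a copy of that chord. Give two ports the weight $-1$ if they cross and $1$ otherwise. Put
\begin{equation}\label{eq:am}
a_m=\frac1{m!\,(2k^2)^m}\int\sum_h\prod_{Y\in h}T_1(Y)\,dc_1\cdots dc_m .
\end{equation}
Define $G_m(p)$ by the same formula with one more object, consisting of a single port $p$ which is a fixed chord. By rotation invariance, $G_m$ is a symmetric function of the length of $p$.

\begin{prop}\label{prop:SD}
We have $G=\sum_{m\ge0}G_mU^m$ and $\varphi_k=\sum_{m\ge1}a_mU^m$. Moreover,
\begin{equation}\label{eq:fixed}
G=R_1[\Sigma],\qquad\text{where }\Sigma=\frac U{2k}G^{k-1}.
\end{equation}
\end{prop}
\begin{proof}
In this proof $G$ denotes $\sum G_mU^m$. The block of $p$ consists of $p$ and one port from each of several chords. For each such chord there are $k$ choices of the port, and each of its other $k-1$ ports is the root of an independent hypertree. Each such chord therefore contributes $k\cdot\frac U{2k^2}G^{k-1}=\Sigma$, which proves \eqref{eq:fixed}. Marking one chord in \eqref{eq:am} gives in the same way
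\[
\sum_mma_mU^m=\frac U{2k^2}\int G^k\,dc=\frac U{4k^2}\int_0^1G^k\,dx .
\]

It remains to derive \eqref{eq:SD}. For real numbers $x_1,\dots,x_{2m}$ let $P(x_1,\dots,x_{2m})$ be the Pfaffian of the matrix $(\sgn(x_j-x_i))_{i,j}$. It equals the sign of the permutation which sorts the $x_i$. Thus $P(s_1,t_1,\dots,s_m,t_m)$ is $-1$ raised to the number of crossings of the chords $(s_i,t_i)$. Define antisymmetric kernels by $\Sigma(s,t)=\sgn(t-s)\Sigma(|t-s|)$ and $G(s,t)=\sgn(t-s)G(|t-s|)$. Lemma \ref{lem:ratio} and \eqref{eq:fixed} give
\[
\Xi_1(-\Sigma)\,G(s,t)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int P(s,t,s_1,t_1,\dots,s_m,t_m)\prod_i\Sigma(s_i,t_i)\,dc_1\cdots dc_m .
\]
Expanding the Pfaffian along its first row and dividing by $\Xi_1(-\Sigma)$, we find
\begin{equation}\label{eq:Dyson}
G(s,t)=\sgn(t-s)-\int_0^1\!\!\int_0^1\sgn(u-s)\,\Sigma(u,v)\,G(v,t)\,du\,dv .
\end{equation}
For symmetric $f$, the kernel $\sgn(t-s)f(|t-s|)$ has the eigenfunction $e^{i\omega t}$ with eigenvalue $i\wh f(\omega)$. Since $\wh1(\omega)=2/\omega$, equation \eqref{eq:Dyson} becomes $\wh G=\frac2\omega(1+\wh\Sigma\,\wh G)$. This is \eqref{eq:SD}.
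\end{proof}

\subsection{The radius of convergence}
We prove parts (a) and (b) of Theorem \ref{thm:summary}. Put $\psi=\log G$, so that $\psi=\Psi_1[\Sigma]\succeq0$ by Lemma \ref{lem:ratio}. For three points $s,t,u$ of the circle, the weight function of the chord with endpoints $s,u$ is the product of those of the chords with endpoints $s,t$ and $t,u$. Viewing $\psi$ as a function on $\R/\Z$, we get $\psi(x)\preceq\psi(x-y)+\psi(y)$ from \eqref{eq:Psi} and \eqref{eq:subadd}. Integration over $y$ gives
\[
\psi(x)\preceq2\int_0^1\psi\,dy\preceq\frac2k\int_0^1G^k\,dy,
\]
which proves (a).

The term $m=1$ of \eqref{eq:Psi} is $2K\Sigma$. Together with Lemma \ref{lem:ratio} this yields
\begin{equation}\label{eq:twosided}
2K\Sigma\preceq\psi\preceq2K(\Sigma G).
\end{equation}
Put $\lambda=1-1/k$. Then \eqref{eq:twosided} says that
\[
k\psi\preceq UK(e^{k\psi}),\qquad(k-1)\psi\succeq\lambda UK(e^{(k-1)\psi}).
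\]
Induction on the degree gives $k\psi\preceq B(\cdot\,;U)$ and $(k-1)\psi\succeq B(\cdot\,;\lambda U)$. Now (b) follows from (a) and Lemma \ref{lem:Bratu}.

\subsection{The energy bound}
We prove part (c) of Theorem \ref{thm:summary}. Fix $0<U<\zeta_k^2$ and regard all series as functions. Put
\[
\rho=UG^{k-1}=2k\Sigma,\qquad\cE_1=\int_0^1\rho\,dx,\qquad\theta=\Big(\frac{\cE_1}{4k(k-1)}\Big)^{1/2}.
\]

\begin{lem}\label{lem:energy}
For $0<a<\frac12$ we have
\begin{equation}\label{eq:E1}
\cE_1\le\frac1{\lambda a}+\frac{2U}{\cE}\Big(\Big(1+\frac{\cE a}k\Big)^k-1\Big).
\end{equation}
If $\theta<1$, then
\begin{equation}\label{eq:E}
\cE\le\cE_1\Big(1+\frac1{(k-1)(1-\theta)}\Big).
\end{equation}
\end{lem}
\begin{proof}
Let $D=U\partial_U$ and $h=1+(k-1)D\psi\ge1$, so that $D\Sigma=\Sigma h$. By \eqref{eq:twosided} we have $D\psi\ge2K(\Sigma h)$, and hence $\lambda K(\rho h)\le h$. Using $2f(x)f(y)\le f(x)^2h(y)/h(x)+f(y)^2h(x)/h(y)$, we deduce that
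\begin{equation}\label{eq:Schur}
\lambda\int_0^1\rho f\,K(\rho f)\,dx\le\int_0^1\rho f^2\,dx
\end{equation}
for all bounded symmetric $f\geq 0$. The kernel of $K$ is at least $a$ on $[a,1-a]^2$. Taking for $f$ the indicator function of $[a,1-a]$ gives $\int_a^{1-a}\rho\le1/(\lambda a)$.

Differentiating \eqref{eq:Dyson} gives $\partial_sG(s,t)=2\int_0^1\Sigma(s,v)G(v,t)\,dv$ for $s\neq t$. By H\"older's inequality its absolute value is at most $\frac Uk\int_0^1G^k=\cE/k$. Since $G(0)=1$, we get $G(x)\le1+\cE x/k$. Using this bound on $[0,a]$, and symmetry, proves \eqref{eq:E1}.

Next put $\eta_\omega=2\wh\Sigma(\omega)/\omega$. Taking $f=1$ in \eqref{eq:Schur} gives
\[
\sum_\omega\eta_\omega^2=\int_0^1\Sigma\,K\Sigma\,dx\le\frac{\cE_1}{4k^2\lambda}=\theta^2 .
\]
In particular $|\eta_\omega|\le\theta$. By \eqref{eq:SD} we have $\wh G(\omega)=\frac2\omega(1-\eta_\omega)^{-1}$, and therefore
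\[
\cE-\cE_1=2k\int_0^1\Sigma\,(G-1)\,dx=4k\sum_\omega\frac{\eta_\omega^2}{1-\eta_\omega}\le\frac{4k\theta^2}{1-\theta}.
\]
This is \eqref{eq:E}.
\end{proof}

The function $\cE$ is continuous on $[0,\zeta_k^2)$ and vanishes at $0$. It therefore suffices to exclude the value $\cE=18$. Assume that $\cE=18$ and take $a=\frac16$. Part (b) gives $U<1.757/\lambda$.

If $k=4$, then \eqref{eq:E1} gives $\cE_1\le8+\frac{2.343}9(1.75^4-1)<10.2$. Hence $\theta<0.47$, and \eqref{eq:E} gives $\cE<16.7$.

If $k\ge6$, then \eqref{eq:E1} gives $\cE_1\le7.2+\frac{2.109}9(e^3-1)<11.7$. Hence $\theta<0.32$, and \eqref{eq:E} gives $\cE<15.2$.

Both cases contradict the assumption. This completes the proof of Theorem \ref{thm:summary}.

\section{Zeros of partition functions}\label{sec:zeros}
We now apply these results to partition functions. We use Pringsheim's theorem, which states that a power series with nonnegative coefficients and finite radius of convergence $r>0$ is singular at the point $r$.

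\subsection{General Gaussian Hamiltonians}
For the data $(\sigma_a)$, $(q_{ab})$ of Section \ref{sec:background} put
\[
\kappa=\max_a\sum_b(1-q_{ab})\sigma_b^2 .
\]
For a Gaussian Pauli Hamiltonian, $\kappa/2$ is the largest total variance of the terms which anticommute with a given term.

\begin{thm}\label{thm:general}
Let $Z(z)=\Xi(z^2)$.
\begin{enumerate}[(a)]
\item The coefficient of $z^{2m}$ in $(-1)^{m-1}\log Z(z)$ is nonnegative for all $m\geq 1$. If $Z$ has zeros, then one of its zeros of minimal modulus is purely imaginary.
\item The function $Z$ has no zero with $\kappa|z|^2\le\zeta_*^2$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:Mayer} and Lemma \ref{lem:root} we have $\Phi\succeq0$. The only singularities of $\Phi$ on its circle of convergence are zeros of $Z(i\sqrt U)$, so Pringsheim's theorem proves (a). Lemma \ref{lem:ratio} and induction on the degree give $\Psi[U](c)\preceq B(x;\kappa U)$ for each labeled chord $c$ of length $x$. By Lemma \ref{lem:Bratu} the series $\Phi'=\int e^{\Psi[U]}d\mu$ converges for $\kappa U\le\zeta_*^2$, which proves (b).
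\end{proof}

\begin{rema}
For a single label, (b) recovers the bound $\zeta_*/\sqrt{1-q}$ of \cite{BM} for the first zero of the $q$-Gaussian Laplace transform. The constant $\zeta_*$ cannot be increased, even for Gaussian Pauli Hamiltonians. Indeed, for the SYK model $\kappa\to1$ as $n\to\infty$, because two random $k$-subsets have odd intersection with probability asymptotic to $k^2/n$. The claim thus follows from Theorem \ref{thm:annealed} below and $\zeta_k\to\zeta_*$.
\end{rema}

\subsection{The annealed SYK model}
From now on we consider the Hamiltonian \eqref{eq:SYK} and write $\Phi_n$ for its series $\Phi$. An \emph{SYK port} is a chord together with a site $j\in\{1,\dots,n\}$. Two SYK ports have weight $-1$ if they cross and have the same site, and weight $1$ otherwise. A chord with label $S$ is then an object with one port for each $j\in S$, and the weight of two labeled chords is the product of the weights of their ports.

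\begin{prop}\label{prop:domination}
For all even $n\ge k$ and every SYK port $p$ of length $x$,
\[
\Phi_n\preceq n\varphi_k,\qquad R[U](p)\preceq G(x;U).
\]
Moreover, $\Phi_n/n\to\varphi_k$ coefficientwise as $n\to\infty$.
\end{prop}
\begin{proof}
Replace the sum over each label $S$ by the sum over ordered $k$-tuples of distinct sites. Each tuple then has the weight $\sigma_0^2/k!=1/(2k^2n^{k-1})$. Apply Proposition \ref{prop:split} to the $m$-th term of \eqref{eq:Mayer}. For a block $Y$ we have $T(Y)=0$ unless all its ports have the same site, in which case $T(Y)=T_1(Y)$. A hypertree on $m$ objects with $k$ ports each has $(k-1)m+1$ blocks. So at most $n^{(k-1)m+1}$ assignments of sites contribute to each hypertree. Comparison with \eqref{eq:am} shows that the coefficient of $U^m$ in $\Phi_n$ is at most $na_m$.

The same argument applies to $R[U](p)$. The number of blocks is again $(k-1)m+1$, but the site of the block containing $p$ is prescribed. The resulting bound is $G_m(x)$.

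For a lower bound, use $T\ge0$ and keep only those assignments which arise from a hypertree $h$ by giving distinct sites to distinct blocks. Such an assignment determines $h$. Two of the chords then interact only if they meet a common block. A graph formed from interacting pairs is connected if and only if its restriction to every block is connected. Hence $T(c_1,\dots,c_m)=\prod_{Y\in h}T_1(Y)$. There are $n(n-1)\cdots(n-(k-1)m)$ such assignments for each $h$, so the coefficient of $U^m$ in $\Phi_n$ is at least $(1-o(1))na_m$.
\end{proof}

\begin{thm}\label{thm:annealed}
Let $k\ge2$ be even. For all even $n\ge k$ the function $Z_n(z)$ has no zero with $|z|<\zeta_k$, and
\[
\lim_{n\to\infty}\frac1n\log Z_n(z)=-\varphi_k(-z^2)
\]
locally uniformly on this disc. For large $n$ there is a zero $ir_n$ of minimal modulus with $r_n>0$, and $r_n\to\zeta_k$.
\end{thm}
\begin{proof}
The first two statements follow from Proposition \ref{prop:domination} and dominated convergence. Suppose that $r>\zeta_k$ and that $Z_n$ has no zero in $|z|<r$ for infinitely many $n$. By \eqref{eq:growth} we have $\operatorname{Re}\log Z_n\le nr^2$ on this disc. The Borel--Carath\'eodory inequality bounds the coefficient of $z^{2m}$ in $\log Z_n$ by $2nr^{2-2m}$. Letting $n\to\infty$ gives $a_m\le2r^{2-2m}$, contrary to the definition of $\zeta_k$. Thus the minimal modulus of a zero tends to $\zeta_k$. Since $Z_n$ is even, Theorem \ref{thm:general}(a) completes the proof.
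\end{proof}

\subsection{The quenched SYK model}
To pass to individual realizations we estimate the variance throughout the disc $|z|<\zeta_k$. We need the following case of Finner's inequality \cite{Finner}. Suppose that nonnegative functions $f_e$ on $[0,1]^m$ each depend on a subset of the variables, and that every variable belongs to exactly $k$ of these subsets. Then $\int\prod_ef_e\le\prod_e\|f_e\|_{L^k}$.

\begin{prop}\label{prop:variance}
There is a sequence $\varepsilon_n\to0$ such that for all even $4\le k\le n-4$ and all $|z|<\zeta_k$,
\[
\E\Big|\frac{Z_n(z;g)}{Z_n(z)}-1\Big|^2\le\varepsilon_n .
\]
\end{prop}
\begin{proof}
Put $U=|z|^2$. Parseval's identity for the Hermite expansion reads
\begin{equation}\label{eq:Parseval}
\E|Z_n(z;g)|^2=\sum_{m\ge0}\frac1{m!}\sum_{S_1,\dots,S_m}\big|\E\,\partial_{S_1}\cdots\partial_{S_m}Z_n(z;g)\big|^2 .
\end{equation}
Call $(S_1,\dots,S_m)$ \emph{even} if every site lies in an even number of the $S_i$. For all other tuples $\tr(\Gamma_{S_1}\cdots\Gamma_{S_m})=0$, so they do not contribute by Lemma \ref{lem:Wick}.

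Fix an even tuple. For each site $j$ group the indices $i$ with $j\in S_i$ into pairs. This gives $km/2$ pairs $e=\{i,i'\}$, counted with multiplicity, and each index lies in exactly $k$ of them. Let $p_e$ be the SYK port with endpoints $t_i,t_{i'}$ and with the site of $e$. The function in Lemma \ref{lem:Wick} factors as $w_t=\prod_eW(p_e,\cdot)$. By \eqref{eq:Mayer}, Lemma \ref{lem:root} and \eqref{eq:subadd},
\[
\Big|\log\frac{\Xi(z^2w_t)}{\Xi(z^2)}\Big|
\le\sum_{\ell\ge1}\frac{U^\ell}{\ell!}\int\Big(1-\prod_{j}w_t(c_j)\Big)T(c_1,\dots,c_\ell)\,d\mu^\ell
\le\sum_e\Psi[U](p_e).
\]
All these series converge by Proposition \ref{prop:domination}, which also gives
\[
|\Xi(z^2w_t)|\le|Z_n(z)|\prod_eG(|t_i-t_{i'}|;U).
\]
By Finner's inequality the integral of the product over $t\in[0,1]^m$ is at most $(\int_0^1G^k)^{m/2}$. Therefore
\[
\big|\E\,\partial_{S_1}\cdots\partial_{S_m}Z_n(z;g)\big|^2\le\big(\sigma_0^2\,\cE(U)\big)^m|Z_n(z)|^2\le(18\sigma_0^2)^m|Z_n(z)|^2,
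\]
where the last step is Theorem \ref{thm:summary}(c).

Let $\xi$ be uniformly distributed on $\{\pm1\}^n$ and put $\xi_S=\prod_{j\in S}\xi_j$. The number of even $m$-tuples is $\E(\sum_S\xi_S)^m$. Thus \eqref{eq:Parseval} gives
\[
\E\Big|\frac{Z_n(z;g)}{Z_n(z)}-1\Big|^2\le\E e^V-1,\qquad V=18\sigma_0^2\sum_{|S|=k}\xi_S .
\]
It remains to show that $\E e^V\to1$ uniformly in $k$. First,
\[
\E V^2=(18\sigma^2)^2\binom nk^{-1}\le n^2\binom n4^{-1}\longrightarrow0 .
\]
Next let $y=\frac1n\sum_j\xi_j$. Comparing sampling with and without replacement shows that the average of $\xi_S$ over all $S$ differs from $y^k$ by at most $k(k-1)/n$. As $18\sigma^2\le9n/k^2$ and $k\ge4$, we obtain $|V|\le\frac9{16}ny^4+9$. Chernoff's bound gives $\mathbb P(|y|\ge r)\le2\exp(-n(\frac{r^2}2+\frac{r^4}{12}))$. Hence
\[
\E e^{0.58ny^4}\le1+\int_0^18(0.58)\,nr^3e^{-nr^2/300}\,dr,
\]
which is bounded in $n$. Since $1.03\cdot\frac9{16}<0.58$, the variables $e^V$ are bounded in $L^{1.03}$ uniformly in $n$ and $k$. They are therefore uniformly integrable, and $\E e^V\to1$.
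\end{proof}

\begin{thm}\label{thm:quenched}
Let $k\ge4$ be even and $0<\delta<\zeta_k$. With probability tending to one as $n\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item We have $|Z_n(z;g)/Z_n(z)-1|\le\frac12$ for all $|z|\le\zeta_k-\delta$. In particular, $Z_n(z;g)$ has no zero in this disc.
\item The function $Z_n(z;g)$ has a zero with $|z-i\zeta_k|<\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
The function $F=Z_n(\cdot\,;g)/Z_n-1=\sum_jF_jz^j$ is holomorphic for $|z|<\zeta_k$. Averaging Proposition \ref{prop:variance} over circles gives $\E\sum_j|F_j|^2\zeta_k^{2j}\le\varepsilon_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sup}
\E\sup_{|z|\le r}|F(z)|^2\le\frac{\varepsilon_n}{1-r^2/\zeta_k^2}\qquad\text{for }r<\zeta_k .
\end{equation}
This proves (a).

For (b) put $r=\zeta_k-\delta/2$, and let $\Omega$ be the union of the discs $|z|<r$ and $|z-i\zeta_k|<\delta$. It is simply connected. On $\Omega$ we have $|Z_n(z;g)|\le Z_n(2\zeta_k;g)+Z_n(-2\zeta_k;g)$. By \eqref{eq:growth} and Theorem \ref{thm:summary}(b) the right hand side has expectation at most $2e^{n/2}$, so it is at most $e^n$ with probability tending to one.

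Suppose that (b) fails. Then for infinitely many $n$ we can choose $g$ such that $|F|\le\frac12$ on $|z|\le r$, and such that $Z_n(\cdot\,;g)$ has no zero in $\Omega$ and is bounded there by $e^n$. The functions $\frac1n\log Z_n(\cdot\,;g)$ are holomorphic on $\Omega$, vanish at $0$ and have real part at most $1$. They form a normal family. By Theorem \ref{thm:annealed} any limit equals $-\varphi_k(-z^2)$ for $|z|<r$, and hence on the connected set $\Omega\cap\{|z|<\zeta_k\}$. So $\varphi_k$ continues analytically to $U=\zeta_k^2$. This contradicts Pringsheim's theorem, because $\varphi_k\succeq0$.
\end{proof}

\begin{rema}
The bound \eqref{eq:sup} is uniform in $k$, and $\zeta_k\ge\zeta_*$. Hence for every $r<\zeta_*$ and every sequence of even orders $4\le k(n)\le n-4$, the quenched partition function is zero-free on $|z|\le r$ with probability tending to one. This includes the whole range between $k=4$ and the regime treated in \cite{BM}.
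\end{rema}

\begin{rema}
Theorem \ref{thm:general}(a) should not be expected to extend to all zeros at finite $n$. Numerical computations reported in \cite{BM} show that $Z_n$ has zeros off the imaginary axis for $n=8$ and $k=4$. It would be interesting to decide whether, for fixed $k$, such zeros always escape to infinity as $n\to\infty$.
\end{rema}

\end{document}
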